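\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\pp}{\mathcal P}
\newcommand{\am}{\mathcal A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Conv}{\operatorname{Conv}}

\begin{document}

\title{Tailoring a pair of pants: the Hamiltonian version}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zharkov proved that the complex and phase tropical pairs-of-pants are ambient isotopic. We show that in every dimension the isotopy can be made Hamiltonian, in the $C^0$ sense, for explicit K\"ahler forms arbitrarily $C^\infty$-close to the flat one. The isotopy is smooth until the last moment. For the flat form itself no such isotopy exists, and for our forms the final homeomorphism cannot be bi-Lipschitz. We also treat all hypersurfaces near a simplicial tropical limit.
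\end{abstract}

\maketitle

\section{Introduction}
Let $P^\circ\subset(\C^*)^{n+1}/\C^*$ be the pair-of-pants $z_0+\dots+z_n=0$. Raising all absolute values to the power $t$ and letting $t\to0$ degenerates it to the phase tropical pair-of-pants $\pp^\circ$, see \cite{Mi,Vi}. Zharkov \cite{Z} proved that the closures $P$ and $\pp$ in $\Delta\times\T^n$ are ambient isotopic. This followed the homeomorphism theorems of \cite{KZ,KN}, an isotopy for $n=2$ in \cite{Ca}, and the ober-tropical version in \cite{RZ}. Zharkov's isotopy takes no account of the symplectic form, while mirror symmetry uses $P^\circ$ as a symplectic hypersurface.

Our main result, Theorem \ref{thm:main}, is a symplectic version of his theorem. Let $\omega$ be the flat K\"ahler form and put
\begin{equation}\label{eq:form}
\omega_\epsilon=\omega-\epsilon\,\frac i2\,\partial\bar\partial\,\frac{|z_0+\dots+z_n|^2}{|z_0|^2+\dots+|z_n|^2}.
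\end{equation}
For every small $\epsilon>0$ the degeneration is generated by $\omega_\epsilon$-Hamiltonian diffeomorphisms which converge, as $t\to0$, to a \emph{homeomorphism} of $\Delta\times\T^n$ taking $P$ to $\pp$. Theorem \ref{thm:general} gives the same conclusion for general hypersurfaces, with suitable K\"ahler forms. By Proposition \ref{prop:sharp} the statement is false for $\epsilon=0$, and for $\epsilon>0$ the limit cannot be bi-Lipschitz.

The perturbation gives area to the triangles of the coamoeba. This is in the spirit of Gompf's way of turning Lagrangian surfaces into symplectic ones \cite{Go}. The form still degenerates on $\pp$ at the vertices of the triangles, so we do not try to control a Moser flow as $t\to0$. We let $t$ be a function on the ambient space and remove its zeros one stratum at a time. Each step consists of slides along the characteristics of real hypersurfaces, arranged so that the singular points do not move. Such slides are a familiar device in $C^0$ symplectic geometry, cf.\ \cite{BO}.

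The closest symplectic results are the following. Abouzaid \cite{Ab} showed that Mikhalkin's localization is a deformation through smooth symplectic hypersurfaces. It stops short of the tropical limit. Kim and Nisse \cite{KN} put an intrinsic symplectic structure on phase tropical hypersurfaces. Ruan \cite{Ru} moved curves in toric surfaces, by piecewise smooth Hamiltonian isotopies, to symplectic surfaces whose amoebas are graphs. These surfaces are not the phase tropical curves. Our obstruction at $\epsilon=0$ is a direct application of the rigidity theorem of Humili\`ere, Leclercq and Seyfaddini \cite{HLS}.

\section{The degeneration and the K\"ahler forms}

\subsection{Notations}
For $u,u'\in\C$ we put $\langle u,u'\rangle=\re(\bar uu')$ and $\det(u,u')=\im(\bar uu')$. Let $n\ge2$ and $X=(\C^*)^n=\R^n\times\T^n$, with coordinates $x+i\theta=\log z$. Fix a Laurent polynomial with set of exponents $\am\subset\Z^n$ and with $n$-dimensional Newton polytope. We write its terms, coefficients included, as
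$$z_a=e^{x_a+i\theta_a},\qquad\text{and put}\qquad A_a=e^{i\theta_a},\qquad a\in\am.$$
The {\bf deficit} of $a$ is $v_a=\max_bx_b-x_a$, and $a$ is {\bf dominant} if $v_a=0$. We assume throughout that
\begin{equation}\label{eq:simplicial}
\text{at each point the exponents with $v_a\le R$ are affinely independent.}
\end{equation}
Here $R$ is a large constant depending only on $\am$, to be fixed below. Condition \eqref{eq:simplicial} holds for a Viro polynomial of a coherent triangulation with vertex set $\am$, once it is close enough to the tropical limit. The pair-of-pants is the case of $1+z_1+\dots+z_n$, where it holds for every $R$.

Choose a simplicial fan refining the normal fan of the Newton polytope. For each maximal cone write $x=\sum y_i\mathbf v_i$ in terms of its generators, allow $y_i=+\infty$, and use $1/y_i$ as a smooth coordinate near $y_i=+\infty$. This gives a compact manifold with corners $\overline{\R^n}$. We put $Y=\overline{\R^n}\times\T^n$. For the pair-of-pants $Y=\Delta\times\T^n$. The deficits extend to continuous maps $Y\to[0,\infty]$, and every boundary point is a limit of points of $X$ with the same dominant set. The constant vector fields $\partial_x,\partial_\theta$ extend smoothly to $Y$ and are tangent to all faces. The size of a differential is always measured on these fields.

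The coefficients of our K\"ahler forms in the coframe $dx,d\theta$ will extend smoothly to $Y$, and the forms will remain positive there. So the Poisson bracket extends to $Y$, and Hamiltonian flows preserve the faces. We normalize by $\{x,\theta\}=1$ for $dx\wedge d\theta$, and the flow of $H$ is given by $\dot F=\{H,F\}$. For a complex $1$-form $\alpha=\sum P_k\eta_k$ with real $\eta_k$ we put
$$[\alpha]=\{\re\alpha,\im\alpha\}=\sum_{k<l}\det(P_k,P_l)\{\eta_k,\eta_l\},$$
and we write $[f]$ for $[df]$. The letters $c_0$ and $C$ denote positive constants which may change from line to line.

\subsection{The complex and phase tropical hypersurfaces}
For $0<t\le1$ consider the smooth functions on $Y$
$$\rho_a=\frac{e^{x_a/t}}{\sum_be^{x_b/t}},\qquad f_t=\sum_a\rho_aA_a,\qquad u_a=\rho_a(A_a-f_t).$$
Let $Z_t=\{f_t=0\}$. Thus $Z_1$ is the compactified complex hypersurface, and $Z_t$ is its image under $x\mapsto tx$. The compactified {\bf phase tropical hypersurface} is
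$$Z_0=\big\{\,0\in\Conv(A_a : a\text{ is dominant})\,\big\}.$$
This agrees with the definition by partial coamoebas in \cite{KZ,Z}, because a partial coamoeba consists of the configurations which lie in no open half-circle. The union of the sets $Z_t\times\{t\}$, $0\le t\le1$, is closed. For the pair-of-pants we write $P_t$ for $Z_t$, so that $P_1=P$ and $P_0=\pp$.

We have $\sum u_a=0$, and $|u_a|\le2e^{-R}$ if $v_a>R$. If $|f_t|\le1/2$, then $|u_a|\ge1/(2|\am|)$ for dominant $a$. By \eqref{eq:simplicial} we can therefore fix $R$ so that
\begin{equation}\label{eq:nondeg}
\Big|\sum_au_a\,a\Big|\ge c_0\qquad\text{whenever }|f_t|\le1/2.
\end{equation}

\subsection{Adapted toric forms}
A K\"ahler form is {\bf toric} if it equals $\sum dp_i\wedge d\theta_i$, where $x$ is the gradient of a convex function of $p$. Then $\{x_a,x_b\}=\{\theta_a,\theta_b\}=0$. Let $e_a$ be the standard basis of $\R^\am$. We call a toric form {\bf adapted} if there are $\lambda,r>0$ such that
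\begin{equation}\label{eq:adapted}
\{x_a-x_b,\theta_j-\theta_l\}=\lambda\,(e_a-e_b)\cdot(e_j-e_l)
\end{equation}
wherever $a,b,j,l$ have deficits at most $r$. For the pair-of-pants the {\bf flat form}
$$\omega=\frac1{n+1}\sum_{a<b}d(x_a-x_b)\wedge d(\theta_a-\theta_b)$$
is adapted, with $\lambda=1$ and $r=\infty$. The next lemma is needed only for general hypersurfaces.

\begin{lemma}\label{lemma:adapted}
Adapted toric forms exist.
\end{lemma}
\begin{proof}
For $p\in\R^n$ let $y$ minimize $\frac12|y-p|^2+\max_ax_a(y)$. Then $p=y+\sum w_aa$ for a unique probability vector $w$ supported on the dominant set $I$ of $y$. Both $y$ and $w$ are continuous piecewise linear functions of $p$, and $y$ is a gradient. For almost all $p$ the derivative $Dy$ is the orthogonal projection with kernel $V_I=\operatorname{span}(a-b:a,b\in I)$, and $\partial_{a-b}w=e_a-e_b$ for $a,b\in I$. Near a boundary point of $\overline{\R^n}$ the function $w$ does not depend on the coordinates which tend to infinity. This allows us to argue by compactness.

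Let a bar denote convolution with an even bump function of mass one which is positive exactly on a small open ball. Let $I(p)$ be the set of exponents dominant at $y(p')$ for all $p'$ in this ball about $p$. Put $m=1/(n+1)$. If the ball is small, all dominant sets occurring on it lie in one affinely independent set. Hence $\max\bar w_a\ge m$ and $\ker D\bar y(p)=V_{I(p)}$. If the ball is small we also have $a\in I(p)$ whenever $\bar w_a(p)\ge m/4$. In particular $I(p)$ is not empty, so it is the dominant set of $\bar y(p)$.

Let $Q=\frac12\sum\bar w_a^2$. For $a,b,j,l\in I(p)$ the function $\partial_{a-b}w$ is constant on the ball, so at $p$ we have
$$\partial_{a-b}Q=\bar w_a-\bar w_b,\qquad\partial_{j-l}\partial_{a-b}Q=(e_a-e_b)\cdot(e_j-e_l).$$
Put $x=\bar y+\lambda\nabla Q$. The matrix $D\bar y$ is positive semidefinite, and the Hessian of $Q$ is positive on its kernel. So $Dx$ is uniformly positive definite for small $\lambda$. We get a toric form which extends to $Y$ and satisfies \eqref{eq:adapted} for exponents in $I(p)$.

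On the compact set $\{\bar w_a\le m/4,\ \bar w_b\ge m\}$ we have
$$x_b-x_a=v_a(\bar y)+\lambda\,\partial_{b-a}Q.$$
Where the first term vanishes, $\partial_{b-a}Q\ge3m/4$. Hence $x_b-x_a>\lambda m/2$ on this set for small $\lambda$. So every exponent of deficit at most $r=\lambda m/2$ at $x$ lies in $I(p)$.
\end{proof}

\subsection{Giving area to the triangles}
Let $\omega$ be an adapted toric form. Let $\chi\ge0$ be a smooth function equal to $1$ on $(-\infty,r/2]$ and to $0$ on $[r,\infty)$. Put $\chi_a=\prod_b\chi(x_b-x_a)$ and
\begin{equation}\label{eq:generalform}
\psi=\frac{|\sum\chi_az_a|^2}{\sum\chi_a|z_a|^2},\qquad\omega_\epsilon=\omega-\epsilon\,\frac i2\,\partial\bar\partial\psi.
\end{equation}
For the pair-of-pants with the flat form we take $\chi\equiv1$ and get \eqref{eq:form}. The function $\psi$ is smooth on $Y$, so $\omega_\epsilon$ is K\"ahler for small $\epsilon$. From now on brackets refer to $\omega_\epsilon$. Put
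$$D_{abc}=\det(A_a-A_c,A_b-A_c),\qquad M_{abc}=\{x_a-x_c,x_b-x_c\}.$$

\begin{lemma}\label{lemma:area}
Let $\epsilon>0$ be small. At every point of $Y$ there is a number $\mu\in[c_0\epsilon,C\epsilon]$ such that $M_{abc}=\mu D_{abc}$ for all dominant $a,b,c$.
\end{lemma}
\begin{proof}
By continuity it is enough to treat a point of $X$. Let $I$ be its dominant set, with $|I|\ge3$, and let $J=\{a:v_a\le r\}$. Brackets of covectors vanishing on a complex subspace are computed from the quotient Hermitian form. Near the point $\psi$ depends only on the ratios of the $z_a$, $a\in J$. So by \eqref{eq:adapted} we may work on $\C^J/\C$, with coordinates $\log z_a$ and Hermitian form
$$\lambda^{-1}|\zeta|^2-\epsilon\,\partial\bar\partial\psi(\zeta,\bar\zeta).$$
Normalize so that $z_a=A_a$ for $a\in I$. Write $\zeta=\zeta'+\zeta''$, where $\zeta'$ is supported on $I$ with sum zero and $\zeta''$ is constant on $I$. Put $\ell=\sum A_a\zeta'_a$.

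Near the point $\psi=|\sum_{a\in I}z_a+F|^2/N$. The functions $F$ and $N$ do not involve the $\theta_a$, $a\in I$, and are symmetric in the $x_a$, $a\in I$. By this symmetry their differentials vanish on $\zeta'$. For the same reason their Levi forms have no mixed terms in $\zeta',\zeta''$ and are scalar on $\zeta'$. Therefore
$$\partial\bar\partial\psi(\zeta,\bar\zeta)=N^{-1}|\ell|^2+k|\zeta'|^2+2\re\big(\ell\,\overline{m(\zeta'')}\big)+q(\zeta''),$$
where the real number $k$, the linear form $m$ and the Hermitian form $q$ are uniformly bounded, and $1\le N\le C$. Minimizing over $\zeta''$ gives the quotient form $\lambda'^{-1}|\zeta'|^2-\epsilon'|\ell|^2$, with $\lambda'=\lambda+O(\epsilon)$ and $\epsilon'=\epsilon/N+O(\epsilon^2)$.

Let $\{\,,\}_0$ be the bracket of the first summand. Subtracting $\epsilon'\re\ell\wedge\im\ell$ from the symplectic form changes it to
$$\{G,H\}=\{G,H\}_0+\frac{\epsilon'}{1-\epsilon'[\ell]_0}\det\big(\{G,\ell\}_0,\{H,\ell\}_0\big),$$
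as one checks on $\ker\ell$ and on its orthogonal complement. Since $\{x_a-x_c,\ell\}_0=i\lambda'(A_a-A_c)$, the lemma holds with $\mu=\lambda^2\epsilon/N+O(\epsilon^2)$.
\end{proof}

\subsection{A variable parameter}
We now allow $t$ to be a function.

\begin{lemma}\label{lemma:positive}
For every sufficiently small $\epsilon>0$ the following hold.
\begin{enumerate}
\item For every constant $0<t\le1$ we have $[f_t]>0$ on $Z_t$.
\item There are $\delta,\kappa\in(0,1)$ such that, for every smooth function $g$ and $f=f_{g^2}$, we have $g^2[f]\ge\kappa$ wherever $0<g<\delta$, $|dg|<\delta$ and $|f|\le\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t$ be a smooth function with values in $(0,1]$, let $f=f_t$, and assume $|f|\le1/2$. It is enough to work on $X$. The constants $c_0,C$ in this proof do not depend on $\epsilon$ or $t$. We have
$$t\,df=\alpha-\Lambda\,dt+t\vartheta,$$
where $\alpha=\sum u_a\,dx_a$, $\Lambda=\sum u_a\log\rho_a$ and $\vartheta=i\sum\rho_aA_a\,d\theta_a$. Put $\sigma^2=\sum_{a<b<c}\rho_a\rho_b\rho_cD_{abc}^2$. The identity $\det(u_a,u_b)=\rho_a\rho_b\sum_c\rho_cD_{abc}$ gives
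$$[\alpha]=\sum_{a<b<c}\rho_a\rho_b\rho_c\,D_{abc}M_{abc},\qquad|\det(u_a,\Lambda)|\le C\sigma.$$
For the second formula we used that $\sqrt{\rho_b}\log\rho_b$ is bounded.

If $v_a+v_b+v_c$ is small, then by \eqref{eq:simplicial} a translation of $x$ of comparable size makes $a,b,c$ dominant. The functions $M_{abc}$ and their derivatives are $O(\epsilon)$. So Lemma \ref{lemma:area} gives, at all points,
$$D_{abc}M_{abc}\ge c_0\epsilon D_{abc}^2-C\epsilon\,(v_a+v_b+v_c).$$
Since $\rho_av_a\le t$, we get $[\alpha]\ge c_0\epsilon\sigma^2-C\epsilon t$.

The mixed term of $\alpha$ and $t\vartheta$ is $t\sum\langle u_a,u_b\rangle\{x_a,\theta_b\}+O(t|f|)$. The sum here is at least $c_0$, by \eqref{eq:nondeg} and because $\omega_\epsilon$ is K\"ahler. The mixed terms of $\Lambda\,dt$ with $\alpha$ and with $t\vartheta$ are $O(\sigma|dt|)$ and $O(t|dt|)$. Finally $[\vartheta]=O(\epsilon)$. Altogether
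$$t^2[f]\ge c_0\epsilon\sigma^2+c_0t-C\big(\epsilon t+\sigma|dt|+t|dt|+t|f|\big).$$
Take $\epsilon<c_0/2C$. Then (1) is the case $dt=0$, $f=0$. If $t=g^2$ and $|dg|<\delta$, then $|dt|\le2\delta\sqrt t$ and $\sigma|dt|\le\delta(\sigma^2+t)$. This gives (2) when $\delta/\epsilon$ and $\kappa$ are small.
\end{proof}

\section{A Hamiltonian isotopy}
We can now state the main result.

\begin{theorem}\label{thm:main}
Let $n\ge2$, and let $\omega_\epsilon$ be the K\"ahler form \eqref{eq:form}. For every sufficiently small $\epsilon>0$ there is an ambient isotopy $\Phi_t$, $t\in[0,1]$, of $\Delta\times\T^n$ with $\Phi_1=\mathrm{id}$ and $\Phi_t(P)=P_t$ for all $t$. In particular $\Phi_0(P)=\pp$. It has the following properties.
\begin{enumerate}
\item For $t>0$ the map $\Phi_t$ is an $\omega_\epsilon$-Hamiltonian diffeomorphism, and it depends smoothly on $t$.
\item Every $\Phi_t$ preserves the faces of $\Delta\times\T^n$.
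\item The map $\Phi_0$ restricts to a smooth symplectomorphism from $X\setminus P^\circ$ to $X\setminus\pp^\circ$.
\end{enumerate}
The same family $P_t$ is also traced by an ambient isotopy which respects the stratification of \cite{Z} by faces of $\Delta$ and cyclic orders of the arguments.
\end{theorem}

The last sentence recovers Zharkov's theorem in its topological form. We do not claim that a single isotopy is both Hamiltonian and stratified.

\begin{theorem}\label{thm:general}
Consider a Laurent polynomial satisfying \eqref{eq:simplicial}. Let $\omega$ be an adapted toric form and let $\omega_\epsilon$ be given by \eqref{eq:generalform}. For every sufficiently small $\epsilon>0$ there is an ambient isotopy $\Phi_t$ of $Y$ with $\Phi_1=\mathrm{id}$ and $\Phi_t(Z_1)=Z_t$ for all $t\in[0,1]$. It satisfies (1)--(3) of Theorem \ref{thm:main}, with $Y,Z_1,Z_0$ in place of $\Delta\times\T^n,P,\pp$.
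\end{theorem}

We do not know whether every toric form, adapted or not, has a $C^\infty$-small perturbation with this property.

A homeomorphism of $X$ is {\bf symplectic} if it and its inverse are locally uniform limits of symplectic diffeomorphisms. The map $\Phi_0$ is an example. Neither the perturbation nor the low regularity of $\Phi_0$ can be avoided.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item For a toric K\"ahler form, in particular for the flat one, no symplectic homeomorphism takes $P^\circ$ to $\pp^\circ$.
\item For $\omega_\epsilon$ as in Theorem \ref{thm:main}, no locally bi-Lipschitz symplectic homeomorphism takes $P^\circ$ to $\pp^\circ$.
\end{enumerate}
\end{proposition}

\subsection{Sliding along characteristics}
Fix $\epsilon,\delta,\kappa$ as in Lemmas \ref{lemma:area} and \ref{lemma:positive}. Let $\hat Y=Y\times[0,\delta/2]$, with last coordinate $s$ and some Riemannian metric. Differentials, brackets and flows are taken along the slices $Y\times\{s\}$.

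We call two closed sets $Z,Z'\subset\hat Y$ {\bf equivalent} if some homeomorphism of $\hat Y$ takes $Z$ to $Z'$ and has the following properties. It preserves $s$ and the faces. It is a diffeomorphism outside $Z\cap\{s=0\}$. It is a Hamiltonian diffeomorphism on each slice with $s>0$. This is an equivalence relation. Our first tool is the standard Moser argument.

\begin{lemma}\label{lemma:moser}
Let $F_\tau$ be a smooth family of complex functions on $Y$ or $\hat Y$ with $[F_\tau]>0$ on $\{F_\tau=0\}$. Then the zero sets are carried to each other by a smooth Hamiltonian isotopy.
\end{lemma}
\begin{proof}
Take $H_\tau$ equal to $\det(\partial_\tau F_\tau,F_\tau)/[F_\tau]$ near the zero set. On that set $\partial_\tau F_\tau+\{H_\tau,F_\tau\}=0$.
\end{proof}

The second tool requires no bounds on derivatives.

\begin{lemma}\label{lemma:slide}
Let $Z\subset\hat Y$ be closed. Let $h,\xi$ be smooth functions on an open set $\Omega\subsetneq\hat Y$ with $Z\cap\Omega=\{h=\xi=0\}$ and $\{h,\xi\}\ne0$ on this set. Suppose that no trajectory of the flow $\varphi^\tau$ of $h$ meets $Z$ twice.

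Let $T$ be a smooth function on $Z\cap\Omega$ such that the arc of trajectory from $z$ to $\varphi^{T(z)}(z)$ exists for every $z$. Suppose that $s(z)$ and the diameter of this arc tend to zero along every sequence in the support of $T$ which leaves all compact subsets of $\Omega$. Then $Z$ is equivalent to
$$(Z\setminus\Omega)\cup\{\varphi^{T(z)}(z):z\in Z\cap\Omega\}.$$
\end{lemma}
\begin{proof}
The trajectories through $Z\cap\Omega$ fill a smooth open subset $W$ of $\{h=0\}$, with a smooth projection $\operatorname{pr}:W\to Z\cap\Omega$. Cover the support of $T$ by a locally finite family of relatively compact open sets $V_j\subset Z\cap\Omega$. Using a fine triangulation, we can divide the $V_j$ into finitely many colors so that sets of one color have disjoint closures. Let $K_j$ be the union of the arcs starting in $\overline V_j$. If the cover is fine enough, then the diameter of $K_j$ and $\max_{K_j}s$ tend to zero as $j\to\infty$. Write $T=\sum T_j$ with $T_j$ supported in $V_j$.

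The compact sets $K_j$ of one color are disjoint and locally finite in $W$. So they have disjoint neighborhoods $U_j\subset\Omega$ which meet $\{h=0\}$ only in $W$. We take the $U_j$ so small that their diameters and $\sup_{U_j}s$ still tend to zero. Choose a smooth function $k_j$, compactly supported in $U_j$, whose restriction to $W$ is $T_j\circ\operatorname{pr}$ times a function equal to $1$ on $K_j$. On $\{h=0\}$ the Hamiltonian field of $k_jh$ is $k_j$ times that of $h$. Its time-one map therefore advances a point of $K_j$ along its arc by the time $T_j\circ\operatorname{pr}$, provided the result lies in $K_j$.

The time-one maps of one color have disjoint supports with diameters tending to zero, so their product is a homeomorphism. The supports accumulate only in $(Z\setminus\Omega)\cap\{s=0\}$. Away from this set the product is locally finite, and on each slice with $s>0$ it is finite. The composition over all colors advances each $z\in Z\cap\Omega$ by $T(z)$ and fixes $Z\setminus\Omega$.
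\end{proof}

\subsection{Proof of the main theorem}
A {\bf scale} is a smooth function $g:\hat Y\to[0,\delta)$ with $|dg|<\delta$ whose zero set $S_g$ is contained in $Z_0\times\{0\}$. It defines the closed set
$$\hat Z_g=S_g\cup\{g>0,\ f_{g^2}=0\}\subset\hat Y.$$
By Lemma \ref{lemma:positive} this set is smooth outside $S_g$. We shall shrink $S_g$ to the empty set without changing the equivalence class of $\hat Z_g$.

We work in an open set $O\subsetneq\hat Y$ of the following kind. After all $A_a$ are rotated by the same constant angle, each $\cos\theta_a$ has constant sign and is bounded away from zero on $O$. The signs give a splitting $\am=\am_+\sqcup\am_-$. We are also given a set $I\subseteq\am$ such that both $I_\pm=I\cap\am_\pm$ are non-empty and $v_a<1$ on $O$ for $a\in I$. For a scale $g$ define on $O\setminus S_g$, with $t=g^2$,
$$h_g=g^2\log\frac{\sum_{a\in\am_+}\rho_a\cos\theta_a}{\sum_{a\in\am_-}\rho_a|\cos\theta_a|},\qquad\xi_g=\im f_{g^2}.$$
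Thus $\{h_g=0\}=\{\re f_{g^2}=0\}$. We have $h_g=\max_{\am_+}x_a-\max_{\am_-}x_a+O(g^2)$, so $h_g$ extends continuously by zero to $S_g\cap O$.

Let $\pi_a$ be proportional to $\rho_a\cos\theta_a$ on each of $\am_\pm$, with sums $\pm1$. Because $\pi_a\log|\pi_a|$ is bounded, differentiation gives
\begin{equation}\label{eq:dh}
dh_g=\sum\pi_a\,dx_a+O(g).
\end{equation}
Near a point with dominant set $I$, the weights $\rho_a$ and $\pi_a$ with $a\notin I$ are $O(g^2)$. On $\{h_g=0\}$ we have $dh_g=g^2\,d(\re f_{g^2})/\sum_{\am_+}\rho_a\cos\theta_a$. So Lemma \ref{lemma:positive} gives
\begin{equation}\label{eq:monotone}
\{h_g,\xi_g\}\ge\kappa\qquad\text{where }h_g=0\text{ and }|\xi_g|\le\kappa.
\end{equation}
A {\bf characteristic} of $g$ is a maximal trajectory of $h_g$ in $\{h_g=0\}\cap(O\setminus S_g)$. Its speed is bounded by \eqref{eq:dh}, and it meets $\hat Z_g$ at most once by \eqref{eq:monotone}.

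\begin{lemma}\label{lemma:crossing}
Let $e\in O\cap(Z_0\times\{0\})$ have dominant set $I$. There are constants $C,\eta_0>0$ such that the following hold for every scale $g$ and every characteristic $z(\tau)$ of $g$.
\begin{enumerate}
\item Let $\dist(z(0),e)$ and $g(z(0))$ be at most $\eta\le\eta_0$. If $z(\tau)$ is defined for $|\tau|\le C\sqrt\eta$, then it meets $\hat Z_g$ during this time.
\item If $g(e)=0$ and $z(\tau)$ tends to $e$ in finite time, forward or backward, then it never meets $\hat Z_g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z(0)$ and $\eta$ be as in (1), and let $|\tau|$ be small. Then both $\dist(z(\tau),e)$ and $g(z(\tau))$ are $O(\eta+|\tau|)$. Write $A_a^0=A_a(e)$. By \eqref{eq:dh}, and Lemma \ref{lemma:area} applied at $e$, we have for $a,b\in I$
$$\frac d{d\tau}(x_a-x_b)=\mu\det\Big(\sum_{j\in I}\pi_jA_j^0,\ A_a^0-A_b^0\Big)+O(\eta+|\tau|).$$
Integrating, we get
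$$x_a-x_b=\tau\det(V,A_a^0-A_b^0)+O(\eta+\tau^2),$$
where $V=V(\tau)$ is bounded and $\re V\ge c_0$.

Since $e\in Z_0\times\{0\}$, there is a probability vector $\rho^0$ on $I$ with $\sum\rho_a^0A_a^0=0$. Let $\rho'$ be the normalized restriction of $\rho(z(\tau))$ to $I$. As $\rho_av_a\le g^2$, we have $\sum(\rho_a'-\rho_a^0)x_a\ge-Cg^2$. On the other hand,
$$\sum(\rho_a'-\rho_a^0)A_a^0=i\xi_g+O(\eta+|\tau|),\qquad\det(V,i\xi_g)=\xi_g\re V.$$
Hence
\begin{equation}\label{eq:side}
\tau\,\xi_g(z(\tau))\ge-C(\eta+\tau^2).
\end{equation}
So $\xi_g\ge-2C\sqrt\eta$ at time $\sqrt\eta$, and $\xi_g\le2C\sqrt\eta$ at time $-\sqrt\eta$. Together with \eqref{eq:monotone} this proves (1), after increasing $C$.

For (2), suppose that $z(\tau)\to e$ as $\tau\to0^-$. Apply \eqref{eq:side} with initial points tending to $e$. We get $\xi_g(z(\tau))\le C|\tau|$ for small $\tau<0$. But if the characteristic had met $\hat Z_g$, then by \eqref{eq:monotone} the function $\xi_g$ would eventually stay above a positive constant. The other time direction is symmetric.
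\end{proof}

\begin{proposition}\label{prop:step}
Let $g$ be a scale and $E=S_g\cap O$. Suppose that all points of $E$ have dominant set $I$. Suppose that there is a smooth function $p$ near $E$ such that on $E$
\begin{equation}\label{eq:p}
p=0,\qquad\{x_a-x_b,p\}>0\quad\text{for all }a\in I_+,\ b\in I_-.
\end{equation}
Then there is a scale $g'$ with $S_{g'}=S_g\setminus O$ such that $\hat Z_{g'}$ is equivalent to $\hat Z_g$.
\end{proposition}
\begin{proof}
Call a scale $g'\ge g$ \emph{close to $g$} if $g'-g$ vanishes outside a small open neighborhood of $E$ and is bounded on it by a small positive continuous function. We shall decrease this neighborhood and this function finitely many times. The scale $g$ is close to itself. There are always close scales with $S_{g'}=S_g\setminus O$, because any open set is the positivity set of a $C^1$-small non-negative smooth function. We shall move all the $\hat Z_{g'}$, for $g'$ close to $g$, to one and the same set.

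Since $g$ vanishes on $E$, a partition of unity gives the following principle. If a statement holds near each point of $E$ wherever $g'$ is small enough, then it holds on a neighborhood of $E$ for all $g'$ close to $g$.

By \eqref{eq:dh} and \eqref{eq:p}, near each point of $E$ the bracket $\{h_{g'},p\}$ is at least a positive constant wherever $g'>0$ is small. So we can shrink $O$, keeping $E$, to have $\{h_{g'},p\}>0$ on $O\setminus S_{g'}$. Fix $a\in I_+$ and $b\in I_-$, and put $q=x_a-x_b$. We may also assume that $\{q,p\}>0$ on $O$. Define the subsets of $O$
$$\Sigma_{g'}=\{h_{g'}=p=0\},\qquad L=\{q=p=0\}.$$
Then $L$ is smooth and contains $E$. A characteristic of $g'$ meets $\Sigma_{g'}$ at most once. If it meets both $\Sigma_{g'}$ and $\hat Z_{g'}$, we call the arc between them its \emph{bridge}. This arc may be a point.

\emph{Step 1: bridges exist and are short.} Let $U$ be a neighborhood of $e\in E$. Consider a characteristic of $g'$ which meets $\Sigma_{g'}\cup\hat Z_{g'}$. Suppose that it passes through a point $z$ with $\dist(z,e)$ and $g'(z)$ sufficiently small, in terms of $e$ and $U$ only. We claim that it has a bridge, and that the bridge lies in $U$.

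Follow the characteristic from $z$ in the direction in which $|p|$ decreases. In a short time it either reaches $\Sigma_{g'}$ or tends to a point of $S_{g'}\cap O\subseteq E$. In the second case $p$ is strictly monotone with limit zero, so the characteristic misses $\Sigma_{g'}$. It also misses $\hat Z_{g'}$, by Lemma \ref{lemma:crossing}(2). This is excluded, so it reaches $\Sigma_{g'}$ near $e$. From that point $|p|$ grows in both time directions, so the characteristic cannot run into $E$. It is therefore defined for a fixed time in both directions, and Lemma \ref{lemma:crossing}(1) proves the claim.

\emph{Step 2: sliding along the characteristics of $h_{g'}$.} For $e\in E$ let $U_e$ be the ball about $e$ of radius $\frac12\dist(e,\hat Y\setminus O)$. By Step 1 there is an open neighborhood $N_0\subseteq\bigcup U_e$ of $E$ such that, for $g'$ close to $g$, each point of $\Sigma_{g'}\cap N_0$ outside $S_{g'}$ is the end of a bridge contained in some $U_e$. Choose a smooth function $\chi_0:O\to[0,1]$, supported in $N_0$ and equal to $1$ on an open neighborhood $N_1$ of $E$. By Step 1 again, $E$ has an open neighborhood $N_2\subseteq N_1$ with the following property. For $g'$ close to $g$, every characteristic which meets both $N_2$ and $\hat Z_{g'}$ has a bridge in $N_1$. We now require $g'=g$ outside $N_2$.

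Slide the $\hat Z_{g'}$-end of each bridge towards its other end $y\in\Sigma_{g'}$, for the fraction $\chi_0(y)$ of the time between them. Leave all other points of $\hat Z_{g'}$ fixed. We check that Lemma \ref{lemma:slide} applies, with $\Omega=O\setminus S_{g'}$. By transversality, bridges depend smoothly on either end. Take a convergent sequence of ends $y_i$ in the support of $\chi_0$. If the limit is in $\Omega$, the bridges converge to a bridge. If it is in $S_{g'}\cap O$, they shrink to it by Step 1. If it is outside $O$, the radii of the balls $U_{e_i}$ containing the bridges tend to zero, so the bridges shrink to a point with $s=0$. Thus the sliding time is smooth and satisfies the hypothesis of the lemma.

The resulting set is a disjoint union $(\Sigma_{g'}\cap N_1)\sqcup G$. Here $G$ consists of $\hat Z_g\setminus O$ and of one point on each characteristic which meets $\hat Z_{g'}$ but not $\Sigma_{g'}\cap N_1$. These characteristics avoid $N_2$, and outside $N_2$ we have $g'=g$ and $dg'=dg$. Hence $G$ does not meet $N_2$ and does not depend on $g'$.

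\emph{Step 3: sliding along the characteristics of $p$.} The flow of $p$ on $\{p=0\}$ is smooth, and $q$ is strictly monotone along it. So $E$ has a neighborhood $B$ in $\{p=0\}\cap N_2$ which is a flow box over an open subset of $L$. We take the flow line of $B$ through $l\in L$ to have diameter less than $\frac12\dist(l,\hat Y\setminus O)$.

Each line meets $S_{g'}$ at most at its point on $L$. The function $h_{g'}$ is continuous, and elsewhere on the line its derivative $\{p,h_{g'}\}$ is negative. Near any point of $E$ this derivative is bounded away from zero and $h_{g'}$ is small on $L$, provided $g'$ is small. We can therefore shrink the base of $B$, keeping $E$, so that for all $g'$ close to $g$ the set $\Sigma_{g'}\cap B$ is the graph of a continuous time function $T_{g'}$. This function is smooth outside $S_{g'}$ and vanishes on $S_{g'}$.

Choose a smooth function $\chi_1:L\to[0,1]$, supported in the base of $B$ and equal to $1$ near $E$. We require that, on $\{p=0\}$, the difference $g'-g$ vanish outside the lines of $B$ over $\{\chi_1=1\}$. Apply Lemma \ref{lemma:slide} to the set obtained in Step 2, with the functions $p,h_{g'}$ and the sliding time $-\chi_1T_{g'}$. For $\Omega$ take an open subset of $N_2$ which meets $\{p=0\}$ in the lines of $B$ that avoid $S_{g'}$. The arcs shrink to points with $s=0$ as they approach $S_{g'}$ or the boundary of $O$, so the lemma applies.

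The result is the union of $G$, of $(\Sigma_g\cap N_1)\setminus B$, and of the graph of $(1-\chi_1)T_{g'}=(1-\chi_1)T_g$. It does not depend on $g'$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
Let $\hat Z=\bigcup_sZ_{s^2}\times\{s\}\subset\hat Y$. Choose a smooth function $g_0\ge0$ which vanishes exactly on $\hat Z$, and put $g=s+g_0$. The total space of the family $Z_t$ is closed. So we can take $g_0$ small enough that $g$ is a scale and $f_{g^2}\ne0$ outside $\hat Z$. Then $\hat Z_g=\hat Z$ and $S_g=Z_0\times\{0\}$.

Suppose inductively that all points of $S_g$ have at least $m$ dominant exponents. For $|I|=m$ consider the open set where $v_a<1$ for $a\in I$ and $v_a>0$ for $a\notin I$. It meets $S_g$ exactly in the points with dominant set $I$. By compactness of the torus, these points are covered by finitely many open subsets $O$ of the kind considered above.

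We first remove the points at which there are three distinct directions $A_a,A_b,A_c$ with $a,b,c\in I$. Restrict $O$ to the part where a given $D_{abc}$ has a given sign, and put
$$p=\pm\big((\cos\theta_b-\cos\theta_c)x_a+(\cos\theta_c-\cos\theta_a)x_b+(\cos\theta_a-\cos\theta_b)x_c\big).$$
This function vanishes on $E$, and there $dp=\sum\lambda_j\,dx_j$ with $\sum\lambda_j=0$. For the right choice of sign $\sum\lambda_jA_j=i|D_{abc}|$. By Lemma \ref{lemma:area}, for $j\in I_+$ and $l\in I_-$ we have on $E$
$$\{x_j-x_l,p\}=\mu\,|D_{abc}|\,(\cos\theta_j-\cos\theta_l)>0.$$
So finitely many applications of Proposition \ref{prop:step} remove all such points.

At the remaining points with dominant set $I$, the $A_a$ with $a\in I$ take just two opposite values. The bilinear form $\{\sum\lambda_a'x_a,\sum\lambda_a\theta_a\}$ on constant vectors $\lambda',\lambda\in\R^I$ with sum zero is positive definite, by \eqref{eq:simplicial} and because $\omega_\epsilon$ is K\"ahler. So there are smooth functions $\lambda_j$ with sum zero such that $\sum_j\lambda_j\{x_a-x_b,\theta_j\}=1$ for all $a\in I_+$ and $b\in I_-$. Fix $l\in I$. The function
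$$p=\tfrac12\sum_{j\in I}\lambda_j\sin2(\theta_j-\theta_l)$$
vanishes on $E$ and has differential $\sum\lambda_j\,d\theta_j$ there. It satisfies \eqref{eq:p}, so Proposition \ref{prop:step} removes these points too.

After finitely many steps we reach a scale $g>0$ with $\hat Z_g$ equivalent to $\hat Z$. Join $g$ linearly to the constant $\delta/2$, and put $t_0=\delta^2/4$. By Lemmas \ref{lemma:positive}(2) and \ref{lemma:moser}, the set $Z_{t_0}\times[0,\delta/2]$ is equivalent to $\hat Z$. Restricting to the slices $s=\sqrt t$, we get a continuous family of homeomorphisms $\phi_t$, $0\le t\le t_0$, with $\phi_t(Z_{t_0})=Z_t$.

Lemmas \ref{lemma:positive}(1) and \ref{lemma:moser} give a Hamiltonian isotopy $\Psi_t$, $0<t\le1$, with $\Psi_1=\mathrm{id}$ and $\Psi_t(Z_1)=Z_t$. The maps $K_t=\Psi_t^{-1}\phi_t\phi_{t_0}^{-1}\Psi_{t_0}$ preserve $Z_1$, and $K_{t_0}=\mathrm{id}$. Let $\gamma:(0,1]\to(0,t_0]$ be smooth, with $\gamma(t)=t$ near $0$ and $\gamma(1)=t_0$. Put $\Phi_t=\Psi_tK_{\gamma(t)}$. Near $0$ this equals $\phi_t\phi_{t_0}^{-1}\Psi_{t_0}$, so it extends to $t=0$. Properties (1) and (2) hold by construction. Outside $Z_1$ the family is smooth in $s$ up to $s=0$, which gives (3).

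It remains to prove the last sentence of Theorem \ref{thm:main}. We use a version of the conformal barycenter of a polygon, cf.\ \cite{KM}. For $\beta\in\C$ let $B_\beta$ be the time-one map of the flow $\dot z_a=\beta|z_a|$. It acts on the null vectors $(|z_a|,z_a)\in\R\oplus\C$ as a Lorentz boost, and on the arguments as a M\"obius transformation. So it acts on $\Delta\times(S^1)^{n+1}$, preserving faces and cyclic orders.

The points at which $\sum(|z_a|,z_a)$ is timelike form an open set containing the preimages of all $P_t$. Each such point is $B_\beta z$ for a unique $\beta$ and a unique $z$ with $\sum z_a=0$. For fixed $z$ the set $\{B_\beta z\}$ is a hyperbolic plane whose geodesics are, up to rotation, the trajectories of boosts. On this plane every non-zero $|z_a|$ is strictly convex, and $\sum|z_a|$ is proper. So for $0\le t\le1$ the $\ell^{1/t}$-norm of $(|z_a|)$ has a unique minimum $\beta_t(z)$, which is continuous in $(z,t)$. The derivative of $\log|z_a|$ along the boost $\beta$ is $\langle\beta,A_a\rangle$. Hence this minimum is the only point of $P_t$ in the plane.

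Let $\chi_2$ be a compactly supported function with $\chi_2(0)=1$ and $\sup|\chi_2'|\cdot\sup|\beta_t|<1$. The maps
$$B_\beta z\longmapsto B_{\beta+\chi_2(|\beta|)\beta_t(z)}\,z$$
are homeomorphisms which extend by the identity and commute with rotations. They descend to the required stratified isotopy.
\end{proof}

\subsection{The obstructions}
We use the following result \cite[Theorem 1]{HLS}. If a symplectic homeomorphism between open sets maps a smooth coisotropic submanifold, not necessarily closed, onto a smooth submanifold, then the image is coisotropic.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $\Gamma\subset X$ be the set where exactly $z_0,z_1,z_2$ are dominant and $0$ is an interior point of the triangle $A_0A_1A_2$. It is open both in $\pp^\circ$ and in the submanifold $\{x_0=x_1=x_2\}$.

For a toric form $\Gamma$ is coisotropic. Its preimage under a homeomorphism taking $P^\circ$ to $\pp^\circ$ is an open subset of $P^\circ$. This is a symplectic submanifold of codimension two, so it is not coisotropic. This proves (1).

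Suppose that $\phi$ is a homeomorphism as in (2). At a point of differentiability $d\phi$ is a limit of rescalings of $\phi$, so it is symplectic by the Gromov--Eliashberg theorem. Thus $\phi^*\omega_\epsilon=\omega_\epsilon$ almost everywhere, and $\phi$ preserves the symplectic area of almost every translate of a given smooth disc. By Stokes' theorem both areas depend continuously on the translation. So $\phi$ preserves the area of every smooth disc, including those in $P^\circ$.

It follows that $\phi|_{P^\circ}$ preserves $\omega_\epsilon$ almost everywhere on $P^\circ$. Since $\phi$ is locally bi-Lipschitz, the ratio of $|\omega_\epsilon^{n-1}|$ to the Euclidean volume is bounded away from zero on bounded subsets of $\Gamma$. But the closure of $\Gamma$ contains points of $X$ with $A_0=A_1=-A_2$. There $\{x_0-x_2,x_1-x_2\}=0$ by Lemma \ref{lemma:area}. So the restriction of $\omega_\epsilon^{n-1}$ to $\{x_0=x_1=x_2\}$ vanishes at these points, which is a contradiction.
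\end{proof}

\begin{thebibliography}{HLS}
\bibitem[Ab]{Ab} M. Abouzaid, \emph{Homogeneous coordinate rings and mirror symmetry for toric varieties}, Geom. Topol. 10 (2006); arXiv:math/0511644.
\bibitem[BO]{BO} L. Buhovsky and E. Opshtein, \emph{Some quantitative results in $C^0$ symplectic geometry}, Invent. Math. 205 (2016); arXiv:1404.0875.
\bibitem[Ca]{Ca} R. Caputo, \emph{The isotopy problem for the phase tropical line}, arXiv:1705.05664.
\bibitem[Go]{Go} R. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995), 527--595.
\bibitem[HLS]{HLS} V. Humili\`ere, R. Leclercq and S. Seyfaddini, \emph{Coisotropic rigidity and $C^0$-symplectic geometry}, Duke Math. J. 164 (2015); arXiv:1305.1287.
\bibitem[KM]{KM} M. Kapovich and J. Millson, \emph{The symplectic geometry of polygons in Euclidean space}, J. Differential Geom. 44 (1996), 479--513.
\bibitem[KZ]{KZ} G. Kerr and I. Zharkov, \emph{Phase tropical hypersurfaces}, Geom. Topol. 22 (2018), 3287--3320.
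\bibitem[KN]{KN} Y. R. Kim and M. Nisse, \emph{Geometry and a natural symplectic structure of phase tropical hypersurfaces}, arXiv:1609.02181.
\bibitem[Mi]{Mi} G. Mikhalkin, \emph{Decomposition into pairs-of-pants for complex algebraic hypersurfaces}, Topology 43 (2004), 1035--1065.
\bibitem[Ru]{Ru} W.-D. Ruan, \emph{Newton polygon and string diagram}, arXiv:math/0011012.
\bibitem[RZ]{RZ} H. Ruddat and I. Zharkov, \emph{Tailoring a pair of pants}, arXiv:2001.08267.
\bibitem[Vi]{Vi} O. Viro, \emph{On basic concepts of tropical geometry}, Tr. Mat. Inst. Steklova 273 (2011), 271--303.
\bibitem[Z]{Z} I. Zharkov, \emph{Tailoring a pair of pants: the phase tropical version}, arXiv:2005.07492.
\end{thebibliography}

\end{document}
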